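\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,fullpage}

\newcommand{\disk}{\mathbb{D}}
\newcommand{\sphere}{\overline{\mathbb{C}}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\QR}{\mathcal{Q}_{\mathbb{R}}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A complete family of conformal invariants]{A complete family of conformal invariants from quadratic differentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

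\begin{abstract}
Extending a method of Z.~Nehari, E.~Schippers attached to each admissible quadratic differential on a disk a monotonic, conformally invariant functional of simply connected subdomains with piecewise analytic boundary. We construct such a functional on every compact Riemann surface, with or without border, and for arbitrary open subsets. Its inequality and equality statement imply those of Schippers. For the image of a conformal embedding, the functional depends only on the isotopy class and on finitely many Taylor coefficients at the poles. The main result is a converse: prescribed coefficients are attained by a conformal embedding in a given non-degenerate isotopy class if and only if all the inequalities hold. As applications we obtain a theorem of Carath\'eodory--Fej\'er type for univalent functions, and a convexity theorem for coefficient bodies of embeddings of Riemann surfaces.
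\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of results}

Let $R$ be a compact Riemann surface, possibly with border, and let $N=\sum n_p\,p$ be an effective divisor in its interior. Let $\cQ$ be the set of non-zero quadratic differentials whose poles are bounded by $N$ and for which the border is made of trajectories. Let $X$ be any Riemann surface, not necessarily connected or of finite type. Let $g:X\to R$ be a smooth embedding which covers the points with $n_p\geq2$ and is conformal near their preimages.

For $\alpha\in\cQ$ we define a functional $M(g,\alpha)$. When $g$ is the inclusion of an open set $D$ we write $M(R,D,\alpha)$. We prove the following.
\begin{enumerate}
\item $M(R,D,\alpha)$ is conformally invariant and increases with $D$ (Theorem \ref{th:monotone}).
\item $M(R,D,\alpha)\leq-\iint_{R\setminus D}|\alpha|\leq0$ (Theorem \ref{th:bound}). If $R\setminus D$ has finitely many components, with no regularity assumed, then $M(R,D,\alpha)=0$ exactly when each component is a point or a finite union of trajectory arcs (Theorem \ref{th:equality}).
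\item $M(g,\alpha)$ depends on $g$ only through its isotopy class and its jets of order $n_p-1$ at the points $g^{-1}(p)$ (Theorem \ref{th:jets}).
\item The inequalities are complete. Suppose that no component of $X$ can be shrunk to a point (Definition \ref{de:embedding}). \emph{Then there is a conformal embedding with the same isotopy class and jets as $g$ if and only if}
\[ M(g,\alpha)\leq0\quad\text{for all }\alpha\in\cQ \]
(Theorem \ref{th:complete}).
\end{enumerate}

Schippers \cite{Schippers} constructed a functional $m(R,D,\alpha)$ with property (1), the bound $m\leq0$, and the equality statement. There $R$ is a disk, and $D$ is simply connected and bounded by finitely many analytic arcs. We extend $m$ to all $R$ and $D$, and show that $m\leq2M$ once the zeros of odd order are included in $N$ (Theorem \ref{th:comparison}). These results of \cite{Schippers} are therefore contained in ours.

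Properties (3) and (4) have no counterpart for $m$, which involves the preimages of the zeros of odd order as well as the coefficients at the poles. Property (4) is the main result. It says that a finite-dimensional family of inequalities decides the interpolation problem for univalent maps. For example, whether $a_1,\ldots,a_n$ are the first coefficients of a bounded univalent function is decided by one inequality for each unit vector in $\mathbb{C}^n$ (Corollary \ref{co:disk}). Another consequence is that, for every $R$ and $X$ as in (4), the upper half of the coefficients ranges over a convex set when the lower half is fixed (Corollary \ref{co:convex}).

Two limitations should be noted. First, $M$ is defined by an extremal metric problem and not by a contour integral. We evaluate it in closed form only for slit domains and for the perturbations of them covered by Theorem \ref{th:jets}. Second, if $R\setminus D$ has infinitely many components, we obtain only a necessary condition for equality in (2).

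\subsection{Literature and context}

The functionals of \cite{Schippers} generalize those which Nehari \cite{Nehari} derived from the Dirichlet principle; see also the survey \cite{SchippersStaubach}. An extension of $m$ to other Riemann surfaces is anticipated in \cite{Schippers}.

The idea that each quadratic differential should give a coefficient inequality is due to Teichm\"uller \cite{Teichmueller}. He conjectured that his inequalities solve the coefficient problem for the class $S$ (see Roth \cite{Roth}). Schaeffer and Spencer \cite{SchaefferSpencer} described the boundaries of the coefficient bodies of $S$ by means of slit mappings. On Riemann surfaces, the general coefficient theorem of Jenkins \cite{JenkinsBook,Jenkins} gives necessary conditions for maps which agree with a slit mapping up to about half the order of each pole. Obrock \cite{Obrock} removed the normalization from Teichm\"uller's theorem on schlicht functions.

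When no derivatives are prescribed, Kahn, Pilgrim and Thurston \cite{KPT} characterized the existence of conformal embeddings between surfaces of finite type by inequalities between extremal lengths. Their proof rests on a theorem of Ioffe \cite{Ioffe}; see also Fortier Bourque \cite{FortierBourque} and Masumoto and Shiba \cite{MasumotoShiba}. Their theorem is the closest precedent for (4), and our non-degeneracy condition is modelled on theirs. Only integrable differentials occur in it. Foliations with poles of higher order were studied by Gupta and Wolf \cite{GuptaWolf}, but we know of no earlier embedding criterion on Riemann surfaces which allows such poles.

Several of our tools are classical. The inequality in (2) adapts the minimal norm property of Gardiner \cite{Gardiner} and of Marden and Strebel \cite{MardenStrebel}. The equality case uses the Dirichlet integral argument for Koebe's minimal slit domains. The proof of (4) uses the variational method of Hamilton \cite{Hamilton} and Krushkal. We apply it to maps which are conformal near the poles and whose dilatation outside $X$ is allowed to tend to infinity.

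\section{Quadratic differentials and embeddings}

\subsection{Quadratic differentials: terminology and heights}

Throughout, $R$ is compact and connected, $R^\circ$ is its interior, and $N=\sum_{p\in P}n_p\,p$ with $P\subset R^\circ$ finite and $n_p\geq1$. Put $P_2=\{p:n_p\geq2\}$. Either set may be empty. If $R$ is the sphere we assume $\sum n_p\geq3$, which excludes no non-zero differential. At each $p\in P_2$ we fix a local parameter $z$ vanishing at $p$, and $\Delta_r$ denotes the union of the disks $|z|<r$.

Let $\QR$ be the finite-dimensional real vector space of quadratic differentials which are holomorphic on $R\setminus P$, real along $\partial R$, and have a pole of order at most $n_p$ at each $p$. The set $\cQ$ of \emph{admissible} differentials consists of the non-zero $\alpha\in\QR$ with $\alpha\leq0$ along $\partial R$.

As in \cite{Schippers}, trajectories are curves along which $\alpha<0$. In a natural parameter $\zeta=x+iy$, where $\alpha=d\zeta^2$, they are vertical and the orthogonal trajectories are horizontal. The form $\omega=\re\sqrt\alpha=\pm dx$ is defined up to sign. The \emph{height} of a rectifiable curve is
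\[ h_\alpha(\gamma)=\int_\gamma|\omega|. \]
For a real one-form $\xi=a\,dx+b\,dy$ we write $\|\xi\|$ for the conformal metric $(a^2+b^2)^{1/2}|d\zeta|$. Thus $\|\xi\|^2=\xi\wedge\ast\xi$ and $\|\omega\|^2=|\alpha|$.

Curves and their homotopies are taken in $R\setminus P$. Homotopies of closed curves are free. An end of an arc which lies on $\partial R$ may slide along $\partial R$, and other ends stay fixed.

\begin{definition}
A \emph{transversal} of $\alpha$ is a piecewise $C^1$ compact arc or closed curve, avoiding $P$ and the zeros of $\alpha$, along which a continuous branch of $\omega$ is positive on all one-sided tangent vectors.
\end{definition}

\begin{lemma}\label{le:heights}
Let $0\neq\alpha\in\QR$. Let $\tau$ be either a component of $\partial R$, or a transversal such that $\alpha<0$ along $\partial R$ near any end of $\tau$ on $\partial R$. Then $h_\alpha(\gamma)\geq h_\alpha(\tau)$ for every $\gamma$ homotopic to $\tau$.
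\end{lemma}

\begin{proof}
This is the minimal property of heights \cite[\S24]{Strebel}, and we recall the argument. Reflecting arcs at their ends on $\partial R$, we may work in the double, with closed curves or with fixed ends. Lift $\alpha$ to the universal cover of the double punctured at $P$ and its mirror image. There $\alpha$ is holomorphic. Hence no trajectory is closed, all but countably many are properly embedded lines, and none meets a transversal twice \cite[\S\S14, 19]{Strebel}. A trajectory cannot cross a lifted border curve twice either, since by symmetry it would be closed.

So almost every trajectory which crosses a compact subarc of a lift of $\tau$ crosses it once and separates its ends. Any arc with the same ends meets all these trajectories, and therefore has at least the same height. This proves the claim for arcs. For closed curves, compare $\tau^k$ with $c\gamma^kc^{-1}$ for a suitable fixed arc $c$, divide by $k$, and let $k\to\infty$.
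\end{proof}

\subsection{Embeddings with prescribed jets}

Let $R^*$ be obtained from $R\setminus P$ by attaching the circle of tangent directions at each point of $P_2$. Let $\cH$ be the group of orientation preserving homeomorphisms $\phi$ of $R$ such that
\begin{itemize}
\item $\phi$ fixes $P$ pointwise, and near $P_2$ it is conformal with $\phi(z)=z+O(z^2)$;
\item $\phi$ is homotopic to the identity on $R^*$ through maps which fix the attached circles pointwise and take $\partial R$ into itself.
\end{itemize}
Let $\cG\subseteq\cH$ be the subgroup defined by $\phi(z)=z+O(z^{n_p})$ at each $p\in P_2$. We need three elementary facts.

\begin{enumerate}
\item[(a)] Any holomorphic germs $z+v_p(z)$ with $v_p=O(z^2)$ are realized by a diffeomorphism in $\cH$. Fix a smooth $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For small $r$ take
\begin{equation}\label{eq:theta}
\theta(z)=z+\chi(|z|/r)\,v_p(z)
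\end{equation}
on $\Delta_{2r}$, and the identity elsewhere.
\item[(b)] Let $\phi\in\cH$ be conformal on $\Delta_r$ with $|\phi(z)-z|\leq|z|/2$ there. Let $\gamma$ be closed or have its ends in $\Delta_r\cup\partial R$. Then $\gamma$ can be deformed into $\phi\circ\gamma$ with each end $z\in\Delta_r$ moving along the segment $[z,\phi(z)]$. To see this, prolong $\gamma$ radially to the attached circles.
\item[(c)] Let $\phi$ be a homeomorphism of $R$ which fixes $P$ and is conformal, with $\phi(z)=z+O(z^{n_p})$, on a given neighbourhood of $P_2$. If $\phi$ is uniformly close enough to the identity then $\phi\in\cG$. Indeed, retract small punctured disks about $P\setminus P_2$ onto their boundaries, and then use the geodesic homotopy for a metric which equals $|dz|$ near $P_2$ and has geodesic border.
\end{enumerate}

\begin{definition}\label{de:embedding}
An \emph{embedding} of a Riemann surface $X$ is an orientation preserving diffeomorphism $g$ onto an open subset of $R^\circ$ containing $P_2$, which is conformal near $g^{-1}(P_2)$. Embeddings $g$ and $g'$ are \emph{equivalent} if on each compact subset of $X$ we have $g'=\phi\circ g$ for some $\phi\in\cG$.

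We call $g$ \emph{non-degenerate} if every component of $g(X)$ contains either a point of $P_2$, or a closed curve which cannot be deformed in $R\setminus P$ into arbitrarily small neighbourhoods of a point of $R$.
\end{definition}

Equivalence is the precise meaning of ``the same isotopy class and jets''. A point with $n_p=1$ prescribes a value if it lies in $g(X)$, and an omitted value if it does not.

\section{The conformal invariants}

\subsection{Definition and dependence on jets}

Let $g:X\to R$ be an embedding and $\alpha\in\cQ$. We consider pairs $(U,\rho)$ of the following kind. The set $U\supseteq P_2$ is open, and $g^{-1}$ is defined and conformal near $\overline U$. The metric $\rho$ is a Borel conformal metric on $X\setminus g^{-1}(U)$, of finite area, which vanishes outside a compact subset of $X$. For a rectifiable curve $\gamma$ in $R\setminus P$ put
\[ \ell(\gamma)=\int_{g^{-1}(\gamma\setminus U)}\rho+\int_{\gamma\cap U}|\omega|. \]
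The parts of $\gamma$ outside $g(X)$ contribute nothing. Away from $\overline U\cup g(\supp\rho)$ we may allow $\gamma$ to be merely continuous, since it can be smoothed there without changing $\ell(\gamma)$ or its homotopy class.

\begin{definition}\label{de:M}
We call $(U,\rho)$ a \emph{test pair} if $\ell(\gamma)\geq h_\alpha(\tau)$ whenever $\gamma$ is homotopic to a transversal $\tau$ which is closed or has both ends in $U\cup\partial R$. Its \emph{value} is
\[ \iint_{R\setminus U}|\alpha|-\iint_{X\setminus g^{-1}(U)}\rho^2. \]
We define $M(g,\alpha)\in[-\infty,\infty]$ to be the supremum of the values of all test pairs.
\end{definition}

The divisor $N$ is fixed and is left out of the notation. We may always shrink $U$ and put $\rho=|g^*\alpha|^{1/2}$ on the part removed. This gives a test pair with the same value.

\begin{theorem}\label{th:jets}
Let $g,g'$ be embeddings of $X$. Suppose that on each compact subset of $X$ we have $g'=\phi\circ g$ for some $\phi\in\cH$, where at each $p\in P_2$
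\[ \phi(z)=z+v_p(z),\qquad v_p=O(z^{k_p}),\qquad k_p=\lfloor n_p/2\rfloor+1. \]
If $\alpha=Q_p(z)dz^2$ near $p$, then
\begin{equation}\label{eq:residue}
M(g',\alpha)=M(g,\alpha)+2\pi\re\sum_{p\in P_2}\Res_{z=0}\,(v_pQ_p).
\end{equation}
In particular $M(g',\alpha)=M(g,\alpha)$ if $g$ and $g'$ are equivalent.
\end{theorem}

\begin{proof}
Identify $X$ with $g(X)$ as a set. Let $(U,\rho)$ be a test pair for $g$, and choose $\phi$ for a compact neighbourhood of $\overline U\cup\supp\rho$. For small $r$ let $\theta$ be given by \eqref{eq:theta}. Put $U'=\phi(\Delta_r)=\theta(\Delta_r)$. Let $\rho'=\|\theta^*\omega\|$ on $U\setminus\Delta_r$ and $\rho'=\rho$ outside $U$. The length $\ell'$ defined by $g'$ and $(U',\rho')$ satisfies $\ell'(\phi\circ\gamma)\geq\ell(\theta\circ\gamma)$. If $\gamma$ is closed or has its ends in $\Delta_r\cup\partial R$, then $\phi\circ\gamma$ and $\theta\circ\gamma$ are homotopic by (b). So $(U',\rho')$ is a test pair for $g'$.

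Near $p$, writing $Q$, $v$, $k$, $n$ for $Q_p$, $v_p$, $k_p$, $n_p$, we have
\[ \|\theta^*\omega\|^2-\theta^*|\alpha|=2\left(\re\big(Q(\theta)\theta_z\theta_{\bar z}\big)+|Q(\theta)||\theta_{\bar z}|^2\right)dA. \]
The old value minus the new one is the integral of this form over $\Delta_{2r}\setminus\Delta_r$. On that set $\theta_{\bar z}=O(r^{k-1})$ and $Q(\theta)\theta_z=Q(z)+O(r^{k-1-n})$. By Stokes' theorem, the contribution of $p$ is
\[ 2\re\iint_{r<|z|<2r}Qv\,\frac{\partial}{\partial\bar z}\chi(|z|/r)\,dA+O(r^{2k-n})=-2\pi\re\Res_{z=0}(vQ)+O(r^{2k-n}). \]
Since $2k>n$, letting $r\to0$ gives ``$\geq$'' in \eqref{eq:residue}. For the reverse inequality exchange $g$ and $g'$. We have $\phi^{-1}(z)=z-v(z)+O(z^{2k-1})$, and the error term does not affect the residue because $2k-1\geq n$.
\end{proof}

\subsection{Monotonicity and the upper bound}

\begin{theorem}[Invariance and monotonicity]\label{th:monotone}
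Let $F:R'\to R$ and $G:X'\to X$ be conformal bijections, and give $R'$ the divisor $F^*N$. Then $M(F^{-1}\circ g\circ G,F^*\alpha)=M(g,\alpha)$. If $X_0\subseteq X$ is open and contains $g^{-1}(P_2)$, then $M(g|_{X_0},\alpha)\leq M(g,\alpha)$.
\end{theorem}

\begin{proof}
Pulling back a test pair, or extending its metric by zero, gives a test pair with the same value.
\end{proof}

A \emph{rectangle} is a compact set $B\subset R^\circ\setminus P$, free of zeros, which a natural parameter maps bijectively onto some $[0,a]\times[0,b]$. Let $u$ be a smooth real function on $B\cap g(X)$ which vanishes outside a compact subset of the interior of $B$. It need not extend to the rest of $B$. Define a form $\eta_u$ on $g(X)$, up to sign, by
\[ \eta_u=dy+du\ \text{ in }B,\qquad\eta_u=\im\sqrt\alpha\ \text{ elsewhere}. \]

\begin{lemma}\label{le:lengtharea}
For every such $B$ and $u$,
\begin{equation}\label{eq:lengtharea}
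M(g,\alpha)\leq\iint_{X\setminus g^{-1}(U)}\|g^*\eta_u\|^2-\iint_{R\setminus U}|\alpha|.
\end{equation}
Here $U$ is any neighbourhood of $P_2$, disjoint from $B$, near whose closure $g^{-1}$ is conformal.
\end{lemma}

\begin{proof}
The right side does not depend on $U$. Let $(U,\rho)$ be a test pair, shrunk so that $U\cap B=\emptyset$. Transport $\rho$ by $g$ to a length element on $R$, taken to be $|\alpha|^{1/2}$ on $U$ and $0$ outside $g(X)$.

Let $\chi_0\in C_c^\infty(g(X))$ equal $1$ near the support of this length element. Then $\hat y=y+\chi_0u$ is smooth on $B$ and equals $y$ near $\partial B$. For a regular value $c\in(0,b)$, the set $\{\hat y=c\}$ is a compact one-manifold with two boundary points. It therefore contains an arc from $ic$ to $a+ic$. Define a function $\lambda$ almost everywhere on $R$ by
\[ \lambda(x+ic)=\frac1a\int_{\{\hat y=c\}}\rho\quad\text{in }B,\qquad\lambda=\rho(\partial/\partial x)\quad\text{elsewhere}. \]
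Then $\lambda=1$ on $U$, and by the coarea formula
\begin{equation}\label{eq:coarea}
\iint_{R\setminus U}\lambda\,|\alpha|\leq\iint_{X\setminus g^{-1}(U)}\rho\,\|g^*\eta_u\|<\infty.
\end{equation}
On almost every orthogonal trajectory, we can replace each crossing of $B$ by the corresponding level arc of $\hat y$. Thus each subarc $\tau$ with ends outside $B$ is homotopic to an arc $\gamma$ with the same ends and
\begin{equation}\label{eq:replace}
\ell(\gamma)\leq\int_\tau\lambda\,|dx|.
\end{equation}

We claim that $\iint(\lambda-1)|\alpha|\geq0$. Choose $r$ with $\overline{\Delta_r}\subset U$. The orthogonal trajectories divide $A=R^\circ\setminus\overline{\Delta_r}$ into maximal arcs. Discard those which run into a zero or a point of $P$; they cover a null set. Motion at unit speed along the others preserves area on the two-sheeted cover formed by their unit tangent vectors. Since $A$ has finite area, the arcs which are infinite in just one direction also cover a null set.

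Each arc of finite length with two ends is a transversal with ends in $U\cup\partial R$. By \eqref{eq:replace} the integral of $\lambda-1$ along it is non-negative. By Fubini's theorem the same is true of the integral over the union of these arcs.

The remaining arcs, including the closed ones, carry a measure preserving flow on a space of finite measure. Start at a typical point outside $B$. By Fubini's theorem, a short vertical segment $I$ through this point has $\ell(I)<\infty$. By Poincar\'e recurrence the orbit crosses $I$ again, in its original direction, at arbitrarily large times $T$. Close the orbit arc up along $I$. The resulting curve is homotopic to a closed transversal of height $T$, as one sees by tilting its last horizontal piece. Hence
\[ \int_0^T\lambda\,dt+\ell(I)\geq T. \]
Every orbit leaves $B$, so the time average of $\lambda$ is at least $1$ almost everywhere. Birkhoff's ergodic theorem now completes the proof of the claim.

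The claim and \eqref{eq:coarea} give
\[ 2\iint_{R\setminus U}|\alpha|\leq2\iint\rho\,\|g^*\eta_u\|\leq\iint\rho^2+\iint\|g^*\eta_u\|^2, \]
and \eqref{eq:lengtharea} follows.
\end{proof}

Taking $u=0$ we obtain the inequality.

\begin{theorem}[Upper bound]\label{th:bound}
If $g$ is conformal and $\alpha\in\cQ$, then
\[ M(g,\alpha)\leq-\iint_{R\setminus g(X)}|\alpha|\leq0. \]
\end{theorem}

\subsection{Equality}

By a \emph{trajectory graph} we mean a point, or a connected finite union of closed arcs of trajectories. The arcs may end at zeros or simple poles. Since $\omega$ is closed and vanishes along such a graph, it has a primitive $q$ near the graph, defined up to sign, which vanishes on the graph.

In this subsection $D\subseteq R^\circ$ is an open set containing $P_2$, and $K=R\setminus D$.

\begin{lemma}\label{le:slits}
Suppose that for the inclusion of $D$, the right side of \eqref{eq:lengtharea} is non-negative for all $B$ and $u$. Then $K$ has zero area and its components are trajectory graphs.
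\end{lemma}

\begin{proof}
The choice $u=0$ shows that $K$ has zero area. Replacing $u$ by small positive and negative multiples of itself, we then find that
\begin{equation}\label{eq:neumann}
\iint_{B\cap D}u_y\,dx\,dy=0
\end{equation}
whenever $u$ has finite Dirichlet integral.

We first show that a non-trivial continuum $C\subseteq K$ in the interior of a rectangle $B$ is a vertical segment. Regard $B$ as a subset of the $\zeta$-plane, and let $\Omega$ be the unbounded component of $\mathbb{C}\setminus C$. Let $F(\zeta)=\zeta+O(1/\zeta)$ map $\Omega$ conformally onto the complement of a vertical segment. Put $\psi=\im(F-\zeta)$ on $\Omega$ and $\psi=0$ on the other components of $\mathbb{C}\setminus C$. For large $T$ let $\psi_T=\chi(|\zeta|/T)\psi$.

The function $\psi_T$ is the sum of a function allowed in \eqref{eq:neumann} and a function in $C_c^\infty(\Omega)$. So $\iint_\Omega\nabla y\cdot\nabla\psi_T=0$. Integration along vertical lines in the $F$-plane gives $\iint_\Omega\nabla\im F\cdot\nabla\psi_T=0$. Subtracting and letting $T\to\infty$, we get $\iint_\Omega|\nabla\psi|^2=0$. Thus $F$ is the identity and $C$ is a vertical segment.

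Now let $K_0$ be a component of $K$. Let $\Gamma$ be the set of points which can be reached from a fixed point of $K_0$ by finite chains of closed trajectory arcs in $K_0$. A non-closed trajectory ray of infinite length in $K$ would stay away from the multiple poles. It would therefore be recurrent, and its closure would have interior points \cite[\S11]{Strebel}. This is impossible because $K$ has zero area. As there are only finitely many zeros and poles, $\Gamma$ is a trajectory graph.

Suppose $\Gamma\neq K_0$. By the boundary bumping theorem, there is a continuum $C$ with $\Gamma\subsetneq C\subseteq K_0$ in the neighbourhood of $\Gamma$ where $|q|$ is defined. The set $\{q=0\}$ is a locally finite graph of trajectory arcs, so by the definition of $\Gamma$ it cannot contain $C$. Hence $|q|$ takes a whole interval of values on $C$. Every point of $C$ interior to a rectangle lies in a small non-trivial subcontinuum of $C$, and this is a vertical segment. So $C$ meets all but finitely many of the corresponding level sets in positive length. Then $C$ has positive area, which is a contradiction.
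\end{proof}

\begin{theorem}\label{th:equality}
If $M(R,D,\alpha)=0$, then $K$ has zero area and its components are trajectory graphs. Conversely, if $K$ is a finite union of trajectory graphs then $M(R,D,\alpha)=0$.
\end{theorem}

\begin{proof}
The first statement follows from Lemmas \ref{le:lengtharea} and \ref{le:slits}. For the second, let $\delta$ be the distance to $K$ in the metric $|\alpha|^{1/2}$. Fix a small $U$. For small $\epsilon$, put
\[ \rho=0\ \text{ if }\delta<\epsilon,\qquad\rho=2|\alpha|^{1/2}\ \text{ if }\epsilon\leq\delta<2\epsilon,\qquad\rho=|\alpha|^{1/2}\ \text{ otherwise}. \]
The value of $(U,\rho)$ tends to $0$ with $\epsilon$, so it suffices to show that this is a test pair.

Let $\gamma$ and $\tau$ be as in Definition \ref{de:M}. Only finitely many maximal pieces of $\gamma$ in $\{\delta<2\epsilon\}$ meet $\{\delta\leq\epsilon\}$. Let such a piece have $e\in\{0,1,2\}$ ends on $\{\delta=2\epsilon\}$; any other end is on $\partial R$. Its $\rho$-length is at least $2\epsilon e$.

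A fixed neighbourhood of $K$ deformation retracts onto $K$. So the piece is homotopic to a path made of $e$ segments of length $2\epsilon$ and a path in $K$, with detours along arbitrarily small circles about points of $P\cap K$. At those points $\alpha$ has at most simple poles, so the detours can be made arbitrarily short. The new path therefore has height at most $2\epsilon e$ plus an arbitrarily small error. On the rest of $\gamma$ the length $\ell$ is at least the height. Lemma \ref{le:heights} now gives $\ell(\gamma)\geq h_\alpha(\tau)$.
\end{proof}

\subsection{Relation to Schippers' module}

Let $\pi:\tilde R\to R$ be the double cover, branched at the zeros and poles of odd order, on which $\sqrt\alpha$ and $\omega$ are single-valued. Let $\mathcal{W}$ be the set of smooth functions $w$ on $\tilde R$ which are odd under the deck involution, vanish on $\partial\tilde R$ and near $\pi^{-1}(P_2)$, and satisfy $dw=\omega$ near $\pi^{-1}(K)$. Define
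\begin{equation}\label{eq:m}
m(R,D,\alpha)=-\inf_{w\in\mathcal{W}}\iint_{\tilde R}\|dw\|^2.
\end{equation}

This agrees with the module of \cite{Schippers} when the latter is defined. The proof of the positivity theorem there shows that the module is $-\iint\|dw_0\|^2$. Here $w_0$ equals the primitive $q_1$ of $\omega$ on $\pi^{-1}(K)$, and equals its harmonic extension $q_1-q_2$ on $\pi^{-1}(D)$. In that setting $K$ is connected, so every $w\in\mathcal{W}$ equals $q_1$ on $\pi^{-1}(K)$. By the Dirichlet principle, $w$ has at least the energy of $w_0$. Conversely, $w_0$ is a limit in energy of elements of $\mathcal{W}$. To obtain them, replace $q_2$ by $\operatorname{sign}(q_2)(|q_2|-\epsilon)^+$ near the boundary using a fixed cutoff, cut off logarithmically at $\pi^{-1}(P_2)$, and smooth.

\begin{theorem}\label{th:comparison}
The functional \eqref{eq:m} is conformally invariant and increases with $D$. If $P$ contains the zeros of $\alpha$ of odd order, then
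\[ m(R,D,\alpha)\leq2M(R,D,\alpha). \]
For any $P$ we have $m(R,D,\alpha)\leq-2\iint_K|\alpha|$, and Theorem \ref{th:equality} holds with $m$ in place of $M$.
\end{theorem}

\begin{proof}
Invariance is clear, and $\mathcal{W}$ grows with $D$. Suppose that $P$ contains the zeros of odd order. Let $w\in\mathcal{W}$ vanish over a small neighbourhood $U$ of $P_2$. The metric $\rho=\|\omega-dw\|$ descends to $R\setminus U$ and has compact support in $D$. Homotopies in $R\setminus P$ lift to $\tilde R$, and closed transversals lift to closed curves. So for $\gamma$ and $\tau$ as in Definition \ref{de:M},
\[ \ell(\gamma)\geq\left|\int_{\tilde\gamma}(\omega-dw)\right|=\left|\int_{\tilde\tau}\omega\right|=h_\alpha(\tau). \]
Thus $(U,\rho)$ is a test pair. Since $\omega$ is harmonic off $\pi^{-1}(P_2)$, Stokes' theorem gives $\iint dw\wedge\ast\omega=0$. The value of the pair is therefore $-\frac12\iint_{\tilde R}\|dw\|^2$, which proves $m\leq2M$.

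Adding points with $n_p=1$ to $N$ does not change $m$. So the bound and the necessary condition for equality follow from Theorems \ref{th:bound} and \ref{th:equality}. If $K$ is a finite union of trajectory graphs, then $|q|\leq\delta$ near $K$. A smoothing of $\chi(\delta/\epsilon)q$ then lies in $\mathcal{W}$ and has energy $O(\epsilon)$, so $m=0$.
\end{proof}

\section{Completeness of the inequalities}

In this section we prove the main theorem.

\begin{theorem}[Completeness]\label{th:complete}
A non-degenerate embedding $g:X\to R$ is equivalent to a conformal embedding if and only if $M(g,\alpha)\leq0$ for every $\alpha\in\cQ$.
\end{theorem}

Necessity follows from Theorems \ref{th:jets} and \ref{th:bound}. For sufficiency, we identify $X$ with the open set $g(X)$, which now carries two complex structures. Fix $V=\Delta_{r_0}\Subset X$ so small that the structures agree near $\overline V$ and $\overline V\cap P=P_2$. We use the standard convergence theorems for quasiconformal maps \cite[Ch.~II, \S5]{LehtoVirtanen}.

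\subsection{Limits and variations}

\begin{lemma}\label{le:limits}
Let $\phi_j\in\cG$ be conformal on $V$. Suppose that for some constant $\Lambda$, on each relatively compact open subset of $X$ the $\phi_j$ are eventually $\Lambda$-quasiconformal. Then a subsequence converges locally uniformly on $X$ to an injective quasiconformal map $f:X\to R^\circ$. On each compact subset of $X$, $f$ agrees with an element of $\cG$.
\end{lemma}

\begin{proof}
Suppose first that $R$ is not the sphere. The energies of the $\phi_j$ are locally bounded. By the Courant--Lebesgue lemma, each point is surrounded by small circles, of radius bounded below independently of $j$, whose images are short. A short Jordan curve bounds only one disk in $R^\circ$, and that disk is small. This gives equicontinuity.

If $R$ is the sphere and $P$ has at least three points, the $\phi_j$ locally omit two fixed values, and so form a normal family. Otherwise there is a $p\in P_2$, and either $n_p\geq3$ or $P$ has a second point. After M\"obius transformations, the restrictions to the component of $V$ about $p$ then lie in one of the compact classes $\Sigma_0$ or $S$. Outside a smaller disk about $p$ the maps therefore omit a fixed open set. Again the family is normal.

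By non-degeneracy, a limit $f$ is not constant on any component of $X$. Indeed $f'=1$ at points of $P_2$, and $\phi_j\circ\gamma$ is homotopic to $\gamma$ for every closed curve $\gamma$. By Hurwitz's theorem for quasiconformal maps, $f$ is injective and open, and it omits $\partial R$ and $P\setminus X$.

Let $C\subset X$ be compact and contain $\overline V\cup(P\cap X)$. The maps $\phi_j\circ f^{-1}$ tend to the inclusion of $f(X)$ locally uniformly. We use the following consequence of the theorem of Edwards and Kirby \cite[Theorem 5.1]{EdwardsKirby}. If embeddings of an open subset of a manifold tend to the inclusion, then on a given compact set they eventually agree with homeomorphisms which are compactly supported in the open set and tend uniformly to the identity. Let $\psi_j$ be such homeomorphisms for $f(C)$. Then $\psi_j\in\cG$ for large $j$ by (c), and $f=\psi_j^{-1}\circ\phi_j$ on $C$.
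\end{proof}

The next lemma is proved in Section \ref{se:appendix}.

\begin{lemma}\label{le:variation}
Let $E\subseteq R\setminus P_2$ be compact with non-empty interior. Let $\nu$ be a bounded Beltrami differential supported on $E$ such that $\re\iint\nu\alpha=0$ for all $\alpha\in\QR$. Then for small real $s$ there are quasiconformal maps $\phi_s\in\cG$ whose Beltrami coefficients are supported on $E$ and equal $s\nu+o(s)$ in $L^\infty$.
\end{lemma}

\subsection{An extremal problem}

We can exhaust $X$ by smoothly bounded open sets $X_0\Subset X$ which contain $\overline V$ and on which $g$ is still non-degenerate. Fix such an $X_0$, and an open $X_1$ with $X_0\Subset X_1\Subset X$. Let $R_\sigma$ denote $R$ with a smooth complex structure which agrees with that of $X$ on $X_1$ and with that of $R$ near $\partial R$. For an integer $L\geq1$ put
\[ \kappa_L=0\ \text{ on }V,\qquad\kappa_L=1\ \text{ on }X_0\setminus V,\qquad\kappa_L=L\ \text{ on }R\setminus X_0. \]
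Let $t_L$ be the infimum of those $t\geq0$ for which some $\phi\in\cG$ is quasiconformal from $R_\sigma$ to $R$, with dilatation at most $e^{t\kappa_L}$ almost everywhere. The identity map shows that $t_L<\infty$. The numbers $t_L$ decrease to a limit $t_\infty\geq0$.

The infimum is attained by some $f_L\in\cG$. To see this, apply the normality argument of Lemma \ref{le:limits} to a minimizing sequence, on the double if $\partial R\neq\emptyset$. When $R$ is a disk, non-degeneracy forces $P\neq\emptyset$, and we use Mori's theorem instead. The uniform limit is a homeomorphism which satisfies the dilatation bounds, and it lies in $\cG$ by (c).

\begin{lemma}\label{le:extremal}
If $t_L>0$, there is a non-zero $\alpha_L\in\QR$ such that, with $\omega_L=\re\sqrt{\alpha_L}$,
\begin{equation}\label{eq:extremal}
\|f_L^*\omega_L\|^2=e^{-t_L\kappa_L}\,f_L^*|\alpha_L|\quad\text{almost everywhere on }R_\sigma.
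\end{equation}
\end{lemma}

\begin{proof}
Let $\mu$ be the Beltrami coefficient of $f_L^{-1}$. It is supported on $E=R\setminus f_L(V)$, where
\[ |\mu|\leq k:=\tanh\big(\tfrac12t_L\,\kappa_L\circ f_L^{-1}\big). \]
On $E$ the function $k$ is bounded away from $0$ and $1$. Give $\QR$ the norm $\iint_Ek|\alpha|$. Let $b\leq1$ be the norm of the functional $\alpha\mapsto\re\iint\mu\alpha$, with $b=0$ if $\QR=0$.

Suppose $b<1$. By the Hahn--Banach theorem, the functional is also represented by some $\mu'$ on $E$ with $|\mu'|\leq bk$. Apply Lemma \ref{le:variation} to $\nu=\mu-\mu'$. The map $\phi_s\circ f_L\in\cG$ is conformal on $V$. At the preimage of a point of $E$, the squared modulus of its Beltrami coefficient is
\[ \left|\frac{\mu-s\nu}{1-s\bar\mu\nu}\right|^2+o(s)=|\mu|^2-2s(1-|\mu|^2)\re(\bar\mu\nu)+o(s), \]
uniformly. Where $|\mu|\geq(1+b)k/2$, the quantity $\re(\bar\mu\nu)\geq|\mu|(|\mu|-bk)$ has a positive lower bound. Elsewhere $k-|\mu|$ has a positive lower bound. So for some $c>0$ and all small $s>0$, the new modulus is at most $k-cs$ on $E$. This contradicts the minimality of $t_L$.

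Hence $b=1$. Since $\QR$ is finite-dimensional, the norm is attained at some $\alpha_L\neq0$, and then $\mu=k\,\overline{\alpha_L}/|\alpha_L|$. In a natural parameter of $\alpha_L$, the differential of $f_L^{-1}$ is therefore $(x,y)\mapsto(e^{t_L\kappa_L}x,y)$ followed by a similarity. This gives \eqref{eq:extremal} off $V$. On $V$ it holds because $f_L$ is conformal.
\end{proof}

\subsection{Proof of the completeness theorem}

Suppose first that $t_\infty=0$ for every set of the exhaustion. Choose $\phi_j\in\cG$, conformal on $V$, with dilatation at most $e^{1/j}$ on the $j$-th set. Lemma \ref{le:limits} then gives a conformal embedding equivalent to $g$.

It remains to show that if $t_\infty>0$ for some $X_0$, then $M(g,\alpha)>0$ for some $\alpha\in\cQ$. All limits below are taken along a subsequence of $L\to\infty$.

\smallskip\noindent\emph{Step 1: the differential and the metric.}
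Normalize the $\alpha_L$ in a fixed norm on $\QR$, so that $\alpha_L\to\alpha\neq0$. By Lemma \ref{le:limits} applied to $X_0$, the $f_L$ converge locally uniformly on $X_0$ to an injective map $f$, which is conformal on $V$. By (a) there is a diffeomorphism $\phi\in\cG$ equal to $f$ near $P_2$. Choose $U=\Delta_r$ so small that $V'=\phi^{-1}(U)\Subset V$ and $\phi=f$ near $\overline{V'}$.

Consider the metrics $\rho_L=\|f_L^*\omega_L\|$ on $R_\sigma\setminus V'$. By \eqref{eq:extremal},
\[ \iint_{R\setminus V'}\rho_L^2\leq\iint_{R\setminus f_L(V')}|\alpha_L|-(1-e^{-t_\infty})\iint_{R\setminus f_L(V)}|\alpha_L|. \]
The sets $f_L(V')$ eventually contain any given compact subset of $U$. The sets $R\setminus f_L(V)$ eventually contain a fixed disk in $f(X_0\setminus\overline V)$. Hence there is a $c>0$ such that
\[ \limsup\iint_{R\setminus V'}\rho_L^2\leq\iint_{R\setminus U}|\alpha|-c. \]
Also by \eqref{eq:extremal}, $\iint_{R\setminus X_0}\rho_L^2=O(e^{-Lt_\infty})$. So $\rho_L$ converges weakly in $L^2$ to a Borel metric $\rho$ with
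\begin{equation}\label{eq:gain}
\rho=0\ \text{ outside }X_0,\qquad\iint_{R\setminus V'}\rho^2\leq\iint_{R\setminus U}|\alpha|-c.
\end{equation}

\smallskip\noindent\emph{Step 2: lengths of curves.}
By Mazur's lemma, convex combinations of tails of the sequence $\rho_L$ converge to $\rho$ in norm. We use two theorems of Fuglede \cite{Fuglede}. Outside a family of curves of modulus zero, a subsequence of an $L^2$-convergent sequence converges in $L^1$ on each curve. Outside such a family, a continuous $W^{1,2}$ map is absolutely continuous on each curve and obeys the chain rule there.

Thus there is a Borel metric $\rho_0$ of finite area on $R\setminus V'$ for which these conclusions hold, for the convex combinations and for all the $f_L$, on every rectifiable curve with $\int_{\gamma\setminus V'}\rho_0<\infty$. Call such curves \emph{good}. No condition is needed in $V$, where $f_L$ is holomorphic and $f_L^*\alpha_L\to f^*\alpha$ locally uniformly off $P$. For every good curve $\gamma$ in $R\setminus P$ we obtain
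\begin{equation}\label{eq:good}
\int_{\gamma\setminus V'}\rho+\int_{\gamma\cap V'}|\phi^*\omega|\geq\liminf h_{\alpha_L}(f_L\circ\gamma).
\end{equation}

\smallskip\noindent\emph{Step 3: $\alpha$ is admissible.}
Let $C$ be a component of $\partial R$. Almost every curve $\gamma$ parallel to $C$ in a thin collar is good, and for it the left side of \eqref{eq:good} is zero. By Lemma \ref{le:heights},
\[ h_{\alpha_L}(f_L\circ\gamma)\geq h_{\alpha_L}(C)\to h_\alpha(C). \]
So $h_\alpha(C)=0$, which means that $\alpha\leq0$ along $C$. Thus $\alpha\in\cQ$.

\smallskip\noindent\emph{Step 4: a test pair.}
Let $\tau$ be a transversal of $\alpha$ which is closed or has its ends in $U\cup\partial R$. Let $\gamma$ be a good curve such that $\phi\circ\gamma$ is homotopic to $\tau$. The maps $f_L\circ\phi^{-1}\in\cG$ are conformal near $\overline U$ and tend to the identity there. By (b), $f_L\circ\gamma$ is homotopic to a curve $\tau_L$ obtained from $\tau$ by moving its ends in $U$ slightly, and we may take $\tau_L\to\tau$ in the piecewise $C^1$ sense. For large $L$, the curve $\tau_L$ is a transversal of $\alpha_L$, and $\alpha_L<0$ along $\partial R$ near any ends on $\partial R$. By Lemma \ref{le:heights},
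\[ h_{\alpha_L}(f_L\circ\gamma)\geq h_{\alpha_L}(\tau_L)\to h_\alpha(\tau). \]
So the left side of \eqref{eq:good} is at least $h_\alpha(\tau)$.

The same lower bound holds if we assume only that $\rho_0$ is integrable on $\gamma\cap(X_1\setminus V')$. Indeed, the part of $\gamma$ outside $X_1$ is covered by finitely many subarcs lying outside $\overline{X_0}$. By Fubini's theorem, $\rho_0$ is integrable on almost every horizontal and vertical segment in a chart. Reroute these subarcs along such segments outside $\overline{X_0}$, keeping initial and final pieces which lie in $X_1$. This gives a good curve in the same homotopy class. The left side of \eqref{eq:good} is unchanged because $\rho=0$ outside $X_0$.

For $\epsilon>0$ let $\rho^\epsilon=\rho+\epsilon\rho_0$ on $X_1\setminus V'$, and $\rho^\epsilon=0$ on $X\setminus X_1$. Each curve either has infinite $\rho^\epsilon$-length or is covered by the previous paragraph. So $(U,\rho^\epsilon)$ is a test pair for $\phi\circ g$. Letting $\epsilon\to0$, and using \eqref{eq:gain} and Theorem \ref{th:jets}, we conclude that
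\[ M(g,\alpha)=M(\phi\circ g,\alpha)\geq c>0. \]
This proves Theorem \ref{th:complete}. \qed

\begin{remark}
Non-degeneracy cannot be omitted. Let $R=\overline\disk$ and $N=2\cdot0$, so that $\cQ$ consists of the positive multiples of $dz^2/z^2$. Let $X$ be two copies of $\disk$, with $g(z)=z$ near the origin of the first. Curves can be pushed off any compact subset of the image of the second copy, so that copy does not affect $M$. On the first copy $g$ is equivalent to the identity. Hence $M(g,\alpha)=0$. But by the Schwarz lemma, a conformal embedding with this jet maps the first copy onto $\disk$ and leaves no room for the second.
\end{remark}

\section{Coefficient bodies}

\subsection{A Carath\'eodory--Fej\'er theorem for univalent functions}

Let $a=(a_1,\ldots,a_n)$ with $a_1\neq0$. Let $g_a:\disk\to\disk$ be any smooth embedding which equals $a_1z+\cdots+a_nz^n$ near $0$. One is obtained by shrinking $\disk$ radially, keeping a neighbourhood of $0$ fixed, and then applying the polynomial.

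\begin{corollary}\label{co:disk}
There is a univalent $f:\disk\to\disk$ with $f(z)=a_1z+\cdots+a_nz^n+O(z^{n+1})$ if and only if $M(g_a,\alpha)\leq0$ for all
\[ \alpha=\Big(\sum_{j=0}^{n-1}c_jz^j\Big)\Big(\sum_{j=0}^{n-1}\overline{c_j}\,z^{-j}\Big)\frac{dz^2}{z^2},\qquad\sum|c_j|^2=1, \]
where $R=\overline\disk$ and $N=(n+1)\cdot0$. The same holds for univalent $f:\disk\to\mathbb{C}$, with $R=\sphere$, $N=(n+1)\cdot0+\infty$ and $\alpha=\sum_{j=1}^{n-1}c_jz^{-j-2}dz^2\neq0$.
\end{corollary}

\begin{proof}
Up to positive factors, the listed differentials make up $\cQ$. In the first case this is the Fej\'er--Riesz theorem. Let $g,g'$ be embeddings of $\disk$ with the same $n$-jet at $0$, omitting $\infty$ in the second case. By the Schoenflies theorem, the restriction of $g'\circ g^{-1}$ to the image of a closed subdisk extends to a homeomorphism of $R$ fixing $P$. It lies in $\cG$, since $R^*$ is an annulus with only one circle to be fixed pointwise. So $g$ and $g'$ are equivalent, and Theorem \ref{th:complete} applies.
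\end{proof}

\subsection{Convexity}

We return to general $R$ and $X$. For polynomials
\[ v_p(z)=\sum_{n_p/2<j<n_p}v_{p,j}\,z^j,\qquad p\in P_2, \]
put $g_v=\theta\circ g$, with $\theta$ as in \eqref{eq:theta}. The jets of $g_v$ depend affinely on $v$. They run through all jets which agree with those of $g$ up to order $\lfloor n_p/2\rfloor$.

\begin{corollary}\label{co:convex}
Let $g$ be non-degenerate. The set of $v$ for which $g_v$ is equivalent to a conformal embedding is closed and convex. It is the set where
\[ 2\pi\re\sum_{p\in P_2}\Res_{z=0}(v_pQ_p)\leq-M(g,\alpha)\quad\text{for all }\alpha\in\cQ. \]
\end{corollary}

\begin{proof}
Combine Theorems \ref{th:jets} and \ref{th:complete}.
\end{proof}

For instance, among univalent maps $f:\disk\to\disk$ with $f(0)=0$ and given $a_1,\ldots,a_k$, the vector $(a_{k+1},\ldots,a_{2k})$ fills a convex set. For the class $S$, convexity of such sections goes back to Pfluger \cite{Pfluger}.

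If $g$ is the inclusion of the complement of finitely many trajectory graphs of $\alpha$, then the right side of the inequality for this $\alpha$ is zero. We then recover the inequality of the general coefficient theorem \cite{JenkinsBook,Jenkins} for maps normalized in this way.

\subsection{Extremal maps}

Finally we show that maps whose jets lie on the boundary of a coefficient body are slit maps. For the class $S$ this is classical \cite{SchaefferSpencer}.

\begin{corollary}
Let $f:X\to R$ be a non-degenerate conformal embedding. Let $\theta_j$ be diffeomorphisms of $R$ which fix $P$, are conformal on a fixed neighbourhood of $P$, and tend to the identity in $C^1$. Suppose that no $\theta_j\circ f$ is equivalent to a conformal embedding. Then $R\setminus f(X)$ has zero area, and its components are trajectory graphs of some $\alpha\in\cQ$. If there are finitely many components, then $M(f,\alpha)=0$.
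\end{corollary}

\begin{proof}
By Theorem \ref{th:complete} there are $\alpha_j\in\cQ$ with $M(\theta_j\circ f,\alpha_j)>0$. Since $M$ is positively homogeneous in the differential, we may assume that $\alpha_j\to\alpha\in\cQ$. Let $B$ and $u$ be as in Lemma \ref{le:lengtharea} for $f$ and $\alpha$, where $u$ has finite Dirichlet integral. For large $j$ that lemma applies to $\theta_j\circ f$, $\alpha_j$ and $u\circ\theta_j^{-1}$, with a rectangle of $\alpha_j$ close to $B$ and a fixed $U$. The right side of \eqref{eq:lengtharea} is then positive. By dominated convergence it tends to the corresponding expression for $f$, $\alpha$ and $u$, which is therefore non-negative. Now apply Lemma \ref{le:slits} and Theorem \ref{th:equality}.
\end{proof}

In particular, at every boundary point with $a_1\neq0$ of the bodies in Corollary \ref{co:disk}, one of the inequalities is an equality.

\section{Appendix: variations which preserve the jets}\label{se:appendix}

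\begin{proof}[Proof of Lemma \ref{le:variation}]
If $R$ has a border we pass to the double, and take all objects below to be symmetric under the reflection. Choose $r$ with $\overline{\Delta_r}\cap E=\emptyset$, and a smooth conformal metric equal to $|dz|$ near $\overline{\Delta_r}$. Let $\mathcal{B}$ be the real Banach space of $W^{1,4}$ vector fields which are holomorphic on $\Delta_r$ and vanish to order $n_p$ at each $p\in P$. For $n_p=1$ this simply means vanishing at $p$. Let $\mathcal{L}$ be the space of $L^4$ Beltrami differentials vanishing on $\Delta_r$. Simple poles are locally in $L^{4/3}$, so $\re\iint\mu\alpha$ pairs $\mathcal{L}$ with $\QR$.

The operator $\bar\partial:\mathcal{B}\to\mathcal{L}$ has finite-dimensional kernel, and its range is the annihilator of $\QR$. Indeed, the range lies in the annihilator by Stokes' theorem. Conversely, let $\mu$ be in the annihilator. Near each $p\in P\setminus P_2$, solve $\bar\partial v=\mu$ with $v(p)=0$ by the Cauchy transform, and cut the solution off. This reduces the problem to the case where $\mu$ vanishes near $P$. That case is Serre duality for the bundle of vector fields vanishing on $N$. On the double we use the doubled divisor. The quadratic differentials with poles bounded by it form the complexification of $\QR$, and the solution can be symmetrized.

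Since $E$ has interior points, there is a finite-dimensional space $\mathcal{F}$ of bounded Beltrami differentials supported on $E$ which the pairing identifies with the dual of $\QR$. Then $(v,\xi)\mapsto\bar\partial v-\xi$ maps $\mathcal{B}\times\mathcal{F}$ onto $\mathcal{L}$, with finite-dimensional kernel.

For small $v\in\mathcal{B}$ let $\phi^v(x)=\exp_xv(x)$. On $\Delta_r$ this is the holomorphic map $z+v(z)$. Let $\Pi_v$ denote parallel translation from $\phi^v(x)$ back to $x$ along the geodesic; it is complex linear. Put
\[ \Phi(v,\xi,s)=\Pi_v\big(\bar\partial\phi^v-(s\nu+\xi)\,\partial\phi^v\big)\in\mathcal{L}. \]
In local coordinates this is affine in the first derivatives of $v$ and in $s\nu+\xi$ separately, with coefficients that are smooth functions of $(x,v(x))$. Since $W^{1,4}\subset C^0$, the map $\Phi$ is $C^1$ near the origin. It vanishes there, and its derivative there is $\bar\partial v-\xi-s\nu$.

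The implicit function theorem gives a $C^1$ curve $(v_s,\xi_s)$ through the origin with $\Phi(v_s,\xi_s,s)=0$. Differentiating at $s=0$ gives $\dot\xi=\bar\partial\dot v-\nu$. This annihilates $\QR$, so $\dot\xi=0$ and $\xi_s=o(s)$.

The map $\phi_s=\phi^{v_s}$ is a $W^{1,4}$ solution of the Beltrami equation with coefficient $s\nu+\xi_s$, so it is quasiregular. It is uniformly close to the identity, so it has degree one and is a homeomorphism. By symmetry it preserves $R$. It fixes $P$ and has the required jets, and therefore belongs to $\cG$ by (c).
\end{proof}

\end{document}
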